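\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\Coc}{\mathsf{Coc}(\Omega)}
\newcommand{\Cocc}{\mathsf{Coc}^0(\Omega)}

\begin{document}
\title[A Bochi--Ma\~n\'e dichotomy for Perron-Frobenius cocycles]
{A Bochi--Ma\~n\'e dichotomy for Perron-Frobenius cocycles of smooth expanding maps}
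\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random compositions of smooth expanding maps of a closed manifold, driven by
an arbitrary aperiodic ergodic system, and determine how the Lyapunov spectrum of the
Perron-Frobenius cocycle responds to $C^\infty$-small perturbations \emph{of the maps}.
A gap in the spectrum persists if and only if the corresponding Oseledets splitting is
uniformly hyperbolic, and all other gaps can be closed simultaneously. In particular, the spectrum can be
made to collapse to $-\infty$ exactly when there is no hyperbolic splitting. Criteria of
this kind were known for Blaschke products.

We deduce that the dichotomy of Bochi, Ma\~n\'e and Viana holds for generic continuous
cocycles of expanding maps. For measurable cocycles we show further that collapse is
nowhere dense: a generic cocycle has infinitely many finite exponents, all of them stable.
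The main tool is an exact controllability property, which allows any sufficiently small
change in the image of a signed density to be realized by perturbing one map.
\end{abstract}
\maketitle

\section{Introduction}
The speed at which a chaotic map forgets an initial density is recorded by the spectrum of
its Perron-Frobenius operator. Keller and Liverani \cite{KL} showed that the isolated
eigenvalues of this operator survive a wide class of perturbations. If the map changes in
time according to a stationary rule, one has instead a cocycle of operators, with Lyapunov
exponents in place of eigenvalues and Oseledets spaces in place of eigenspaces. These
spaces describe the coherent structures sought in geophysical flows \cite{SFM}. One would
therefore like to know which of them survive a small error in the model.

Sufficient conditions were given by Bogensch\"utz \cite{Bog} and Crimmins \cite{Cri}, who
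proved stability when the Oseledets splitting is hyperbolic in a uniform sense.
Gonz\'alez-Tokman and Quas \cite{GTQ} showed that some hypothesis is needed. They computed
the spectrum of a cocycle of Blaschke products, and proved that it is stable if the
derivative at the random fixed point in the disc is bounded away from zero, while otherwise a
small perturbation sends every non-trivial exponent to $-\infty$. They also showed that the
stable Blaschke cocycles are open and dense; see \cite{GTP} for a related prevalence
theorem. These arguments rest on an explicit triangular form for the operators, which general maps lack.

For matrix cocycles, the situation is well understood. Bochi \cite{Bochi}, following an
outline of Ma\~n\'e, and Bochi and Viana \cite{BV} proved that a gap in the spectrum can be narrowed
by a uniformly small perturbation unless the splitting is dominated. Bessa and Carvalho
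\cite{BC} extended this to cocycles of compact operators. The perturbations in these proofs
are small rotations of the fibres, however, and a rotated Perron-Frobenius operator has no
reason to come from a dynamical system. Chemnitz and Chemnitz \cite{CC} point out the same
obstacle for advection-diffusion equations. In this paper we remove it for smooth
expanding maps in every dimension, and obtain a necessary and sufficient condition
for stability.

In Section \ref{sec:control}, we prove a counterpart of Franks' lemma \cite{Franks} for
Perron-Frobenius operators. A small ball on which a signed density does not vanish soon
covers the manifold. Using Moser's method \cite{Moser} in that ball, we can
prescribe the image of the density exactly, at a cost that is exponential in the number of steps.

In Section \ref{sec:stable}, we show that hyperbolic gaps are stable, and that
hyperbolicity depends only on which sequences of maps occur.

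In Section \ref{sec:closing}, we close the other gaps. The new step is to show that if no
fast vector can be steered into the slow space, then the splitting is hyperbolic. One must
first rule out vectors escaping to high frequencies, which has no
finite-dimensional analogue. We do so by showing that such vectors can be annihilated.
What remains is a cone argument in the spirit of Selgrade \cite{Sel}. The passage from one
orbit segment to a global perturbation, by towers and semicontinuity, follows
\cite{Bochi,BV}. For equalization of exponents along periodic orbits in finite dimensions,
compare \cite{BB}.

In Section \ref{sec:dense}, we create hyperbolic gaps of arbitrarily high index, by
building into the maps a feedback loop with a long delay and a high gain. This
can be compared with Cong's theorem \cite{Cong} that dominated splittings are dense among
bounded measurable matrix cocycles. For a single expanding map, the existence and
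generic properties of non-trivial eigenvalues are studied in \cite{KR,BN,Jez}.

\section{Statement of Theorems}
Let $M$ be a closed connected Riemannian manifold of dimension $d$ and volume 1. Let
$\Exp(M)$ be the set of smooth maps of $M$ whose derivative strictly lengthens every
non-zero tangent vector, with the $C^\infty$ topology. Let $\sigma$ be an invertible ergodic
transformation of a non-atomic Lebesgue probability space $(\Omega,\PP)$.

A \emph{cocycle} is a measurable family $\TT=(T_\omega)_{\omega\in\Omega}$ with values in a
compact subset of $\Exp(M)$. We write $\Coc$ for the space of cocycles, with the topology of
essentially uniform convergence in every $C^r$ norm. This space is completely metrizable.
An \emph{expansion constant} for $\TT$ is a number $\gamma>1$ smaller than the minimal
expansion rate of the maps $T_\omega$. It is then an expansion constant for all nearby cocycles.

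Let $\LL_\omega$ be the Perron-Frobenius operator of $T_\omega$, and
$\LL^{(n)}_\omega=\LL_{\sigma^{n-1}\omega}\cdots\LL_\omega$. We discard the trivial exponent 0, which reflects
conservation of mass, by working on the real Sobolev spaces $H^s_0$ of functions of mean zero,
with norms $\|\cdot\|_s$. Letting $s\to\infty$ gives the \emph{Lyapunov spectrum}
\[
0\ge\mu_1\ge\mu_2\ge\cdots,\qquad \mu_k\to-\infty,
\]
listed with multiplicity (see Theorem \ref{thm:MET}). The value $-\infty$ is allowed, and the
spectrum is \emph{collapsed} if $\mu_1=-\infty$. We set $\Lambda_0=0$ and
$\Lambda_k=\mu_1+\dots+\mu_k$. An index $k\ge1$ is a \emph{gap} if $\mu_k>\mu_{k+1}$. At a gap,
there is a $k$-dimensional fast space $E_k(\omega)$ and a complementary slow space $F_k(\omega)$.

A \emph{hyperbolic splitting of index $k$} for a sequence of maps $(T_i)_{i\in\Z}$ is a
sequence of projections $\Pi_i$ of $H^s_0$, with $k$-dimensional ranges $E_i$ and kernels
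$F_i$, such that $\LL_{T_i}\Pi_i=\Pi_{i+1}\LL_{T_i}$ and, for all $i\in\Z$, $n\ge0$, $e\in E_i$ and $u\in F_i$,
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\|\Pi_i\|_s\le C$;
\item\label{H2} $\|\LL^{(n)}_ie\|_s\ge C^{-1}\lambda^n\|e\|_s$;
\item\label{H3} $\|\LL^{(n)}_iu\|_s\,\|e\|_s\le C\theta^n\,\|\LL^{(n)}_ie\|_s\,\|u\|_s$.
\end{enumerate}
We say $k$ is \emph{hyperbolic} for $\TT$ if almost every sequence
$(T_{\sigma^i\omega})_{i\in\Z}$ has such a splitting, with a common integer $s\ge1$ and common
constants $C$, $\theta<1$ and $\lambda>\gamma^{-s}$, for some expansion constant $\gamma$.
This is the usual notion of a dominated splitting, with the requirement that the fast
space stay uniformly above the essential spectrum. Every hyperbolic index is a gap
(Lemma \ref{lem:support}).

\begin{thm}[Lyapunov spectrum of nearby cocycles]\label{thm:main}
Let $\TT\in\Coc$.
\begin{enumerate}[label=(\alph*)]
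\item\label{it:stable} If $k$ is hyperbolic, then $\Lambda_k$ is finite and continuous at
$\TT$. The index $k$ is a gap of every nearby cocycle, and the fast spaces converge
essentially uniformly to $E_k(\omega)$.
\item\label{it:close} Every neighbourhood of $\TT$ contains a cocycle $\Sc$ such that
$\mu_k(\Sc)=\mu_{k+1}(\Sc)$ for every $k$ that is not hyperbolic for $\TT$.
\item\label{it:formula} Let $i<j$ be consecutive elements of the set consisting of $0$
and the hyperbolic indices of $\TT$. For $i\le k\le j$,
\[
\liminf_{\Sc\to\TT}\Lambda_k(\Sc)=\frac{j-k}{j-i}\,\Lambda_i(\TT)+\frac{k-i}{j-i}\,\Lambda_j(\TT).
\]
If $\TT$ has no hyperbolic index greater than or equal to $k$, then $\TT$ is a limit of
cocycles with $\mu_k=-\infty$.
\end{enumerate}
\end{thm}

\begin{cor}[Stability and collapse]\label{cor:crit}
All of the exponents $\mu_k$ are continuous at $\TT$ if and only if every gap of $\TT$ is
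hyperbolic. The cocycle $\TT$ is a limit of cocycles with collapsed spectrum if and only if it
has no hyperbolic index.
\end{cor}

For example, choose maps of the circle independently from a finite set of smooth expanding maps. If
one of them is the doubling map, then however small its positive probability, the spectrum can be
collapsed (see Section \ref{sec:examples}).

When $\Omega$ is a compact metric space, $\sigma$ is a homeomorphism and $\PP$ has full
support, we write $\Cocc$ for the closed subspace of continuous cocycles.

\begin{thm}[Generic dichotomy]\label{thm:generic}
If $\TT\in\Cocc$, the lower limit of $\Lambda_k(\Sc)$ as $\Sc\to\TT$ is unchanged when $\Sc$
is required to be continuous. There are residual subsets of $\Cocc$ and of $\Coc$ on which,
for every $k$, either $\mu_k=\mu_{k+1}$ or $k$ is hyperbolic.
\end{thm}

\begin{thm}[Collapse is nowhere dense]\label{thm:dense}
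For each $k$, the cocycles with a hyperbolic index greater than or equal to $k$ are dense in $\Coc$, and
$\mu_k>-\infty$ on an open dense set. Hence a generic element of $\Coc$ has infinitely
many distinct finite exponents, and each of its gaps is hyperbolic.
\end{thm}

\begin{remark}
The perturbations above are small in $C^\infty$ and depend on $\omega$, as in
\cite{Bochi,BV}. We make no claim about perturbations that are small in an analytic
norm, or that preserve independence of the maps. We do not know whether Theorem
\ref{thm:dense} holds in $\Cocc$.
\end{remark}

\section{Background}
We take $\|v\|_s=\|(1-\Delta)^{s/2}v\|_{L^2}$, so that
$\|v\|_j\le\|v\|_0^{1-j/s}\|v\|_s^{j/s}$ for $j\le s$, and $\|v\|_{C^j}\le C\|v\|_{j+d}$. When $s$
is fixed we abbreviate $\|v\|_s$ to $|v|$. Let $P_R$ be the projection onto the
eigenfunctions of $1-\Delta$ with eigenvalue at most $R^2$, and let $C^\infty_0$ denote the smooth
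functions of mean zero. For an expanding map or a diffeomorphism $T$,
\[
\LL_Tv(x)=\sum_{T(y)=x}\frac{v(y)}{|\det DT(y)|}.
\]
The first two lemmas are standard (compare \cite{KL,Cri}).

\begin{lem}[Lasota-Yorke inequality]\label{lem:LY}
Let $s\ge1$. Consider a composition of $n$ maps that expand by at least $\gamma$ and
have $C^{s+1}$ norm at most $R$. There is $A=A(\gamma,s,R)\ge1$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:dist} every local inverse branch $Y$, with Jacobian $J=|\det DY|$, satisfies
$|\nabla^jY|\le A\gamma^{-n}$ and $|\nabla^j\log J|\le A$ for $1\le j\le s$;
\item $\|\LL^{(n)}v\|_0\le A\|v\|_0$ and
$\|\LL^{(n)}v\|_s\le A\max(\gamma^{-sn}\|v\|_s,\|v\|_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_{j,n}$ bound the $j$th derivatives of the branches, so $y_{1,n}\le\gamma^{-n}$. By the
chain rule and induction on $j$, we may take $y_{j,n+1}\le\gamma^{-1}y_{j,n}+C\gamma^{-2n}$.
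This gives the bound on $Y$. The function $\log J$ is a sum of one-step terms composed
with partial branches, so its derivatives are bounded by a geometric series. It follows that
$\LL^{(n)}1$ is bounded, and the $L^2$ estimate follows from
$|\LL v|^2\le\LL1\cdot\LL|v|^2$. For $i\le s$ we have
\begin{equation}\label{eq:branch}
|\nabla^i(J\cdot v\circ Y)|\le C\sum_{j\le i}\gamma^{-jn}J\cdot|\nabla^jv|\circ Y.
\end{equation}
Summing over branches gives $\|\LL^{(n)}v\|_s\le C\sum_{j\le s}\gamma^{-jn}\|v\|_j$, and
interpolation completes the proof.
\end{proof}

\begin{lem}\label{lem:KL}
Let $\KK\subset\Exp(M)$ be compact, with expansion constant $\gamma$, and let $s\ge1$.
There is $A$ such that for each $n$, if $T_0,\dots,T_{n-1}\in\KK$ and the $S_i$ are close
enough to the $T_i$ (depending on $n$), then the two products of operators differ by at most
$3A\gamma^{-sn}$ in norm on $H^s$.
\end{lem}

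\begin{proof}
Take $R=\gamma^n$. On the range of $1-P_R$, each product has norm at most $A\gamma^{-sn}$.
The range of $P_R$ is a finite-dimensional space of smooth functions, on which the product
depends continuously on the maps.
\end{proof}

The same decomposition shows that $\LL^{(n)}_\omega$ is within $A\gamma^{-sn}$ of an operator of
finite rank on $H^s_0$, so the index of compactness is at most $-s\log\gamma$. Let $\mu^s_k$ be
the exponential growth rate of the $k$th singular value of $\LL^{(n)}_\omega$ on $H^s_0$. By
Kingman's theorem,
\[
\Lambda^s_k:=\mu^s_1+\dots+\mu^s_k=\inf_n\frac1n\int\log\|{\wedge^k}\LL^{(n)}_\omega\|_s\,d\PP .
\]
We use the semi-invertible Multiplicative Ergodic Theorem \cite{GTQ-JMD}, together with
the theorem in the appendix of \cite{GTQ}. The latter says that the exponents above the indices of compactness, and their
Oseledets spaces, are unchanged on passing to a dense subspace with a finer norm. In our
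setting these give the following.

\begin{thm}\label{thm:MET}
There is a non-increasing sequence $\mu_k\to-\infty$ in $[-\infty,0]$ with
$\max(\mu_k,-s\log\gamma)=\max(\mu^s_k,-s\log\gamma)$ for all $k$ and $s$. If $k$ is a gap
and $\mu_k>-s\log\gamma$, there is a measurable equivariant splitting
$H^s_0=E_k(\omega)\oplus F_k(\omega)$ such that
\begin{enumerate}[label=(\alph*)]
\item $E_k(\omega)\subset C^\infty_0$ has dimension $k$, and the cocycle restricted to it
is invertible, with exponents $\mu_1,\dots,\mu_k$;
\item $F_k(\omega)$ consists of the vectors with growth rate less than $\mu_k$, and the norm
of the restriction to it has growth rate at most $\max(\mu_{k+1},-s\log\gamma)$;
\item $E_k(\omega)$ and $F_k(\omega)\cap C^\infty_0$ do not depend on $s$.
\end{enumerate}
\end{thm}

We write $\Pi_\omega$ for the projection onto $E_k(\omega)$ along $F_k(\omega)$. Since it has
smooth range, smooth functions are dense in $F_k(\omega)$. Since no exponent is positive,
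\begin{equation}\label{eq:trunc}
\max(\Lambda_k,-s\log\gamma)=\max(\Lambda^s_k,-s\log\gamma).
\end{equation}

\begin{lem}[Upper semi-continuity]\label{lem:usc}
Let $\Sc^j\to\TT$ in probability. Suppose that the cocycles have a common expansion
constant, and that for each $s$ the $\Sc^j$ with $j$ large are uniformly bounded in $C^{s+1}$. Then
$\limsup\Lambda_k(\Sc^j)\le\Lambda_k(\TT)$. In particular, $\Lambda_k$ is upper
semi-continuous on $\Coc$.
\end{lem}

\begin{proof}
Let $b>\Lambda_k(\TT)$ and choose $s$ with $-s\log\gamma<b$. The functions
\[
f_n=\tfrac1n\log\big(\|{\wedge^k}\LL^{(n)}_\omega\|_s+3kA^k\gamma^{-sn}\big)
\]
are uniformly bounded and, by \eqref{eq:trunc}, converge to a constant less than $b$. Fix $n$
with $\int f_n\,d\PP<b$. For the operators $\tilde\LL$ of $\Sc^j$, the function
$\frac1n\log\|{\wedge^k}\tilde\LL^{(n)}_\omega\|_s$ is bounded above uniformly in $j$. By Lemma
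\ref{lem:KL}, it is at most $f_n$ outside a set whose measure tends to 0. Hence
$\Lambda^s_k(\Sc^j)<b$ for large $j$, and \eqref{eq:trunc} applies.
\end{proof}

\begin{lem}\label{lem:induce}
Suppose projections $\Pi_i$ are given only for $i$ in a set of times with bounded gaps, and
satisfy the definition of a hyperbolic splitting between these times. Then they extend to
the intermediate times, with the same $\lambda$ and $\theta$ and a larger $C$.
\end{lem}

\begin{proof}
If $a<i<b$ with $a,b$ consecutive given times, let $E_i$ be the image of $E_a$ and $F_i$ the
preimage of $F_b$. By Lemma \ref{lem:LY} and \ref{H2}, the norms of a vector of $E_a$ and of its images
up to time $b$ are comparable. Since
$\Pi_i=(\LL^{(b-i)}_i|_{E_i})^{-1}\Pi_b\LL^{(b-i)}_i$, all three estimates follow.
\end{proof}

\section{Exact control of densities}\label{sec:control}
Let $\Phi$ be an expanding map, $\chi\ge0$ a smooth function with $\LL_\Phi\chi>0$, and
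$h\in C^\infty_0$. Define a vector field, supported in the support of $\chi$, by
\begin{equation}\label{eq:Z}
Z=\chi\cdot(D\Phi)^{-1}\Big(\frac{\nabla\Delta^{-1}h}{\LL_\Phi\chi}\circ\Phi\Big).
\end{equation}
Then $\LL_\Phi\dv Z=h$. Indeed, for any smooth $w$,
\[
\int w\,\LL_\Phi\dv Z=-\int\chi\cdot\frac{\nabla w\cdot\nabla\Delta^{-1}h}{\LL_\Phi\chi}\circ\Phi
=-\int\nabla w\cdot\nabla\Delta^{-1}h=\int wh.
\]

\begin{lem}[Exact control]\label{lem:control}
Let $\KK\subset\Exp(M)$ be compact and let $\UU$ be a neighbourhood of the identity in
$\Diff^\infty(M)$. There is an integer $p$ with the following property. Let $\Phi$ be a
composition of $n\ge p$ maps in $\KK$, and let $v\ne0$ and $h$ in $C^\infty_0$ satisfy
\[
\|v\|_p\le e^{n/p}\|v\|_0,\qquad \|h\|_p\le e^{-pn}\|v\|_0 .
\]
Then there is $\psi\in\UU$ such that $\LL_{\Phi\circ\psi}v=\LL_\Phi v+h$.
\end{lem}

\begin{proof}
Choose $r\ge1$ and $\epsilon$ so that $\UU$ contains the time-one map of every smooth
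time-dependent vector field of $C^r$ norm less than $\epsilon$. We take $p>r+d+1$. Below,
constants $C$ depend on $\KK$ and $r$, but not on $p$ or $n$.

After scaling $v$ and $h$ by a common factor, $\|v\|_0=1$ and $v(x_0)\ge1$ at some point $x_0$. Since
$\|v\|_{C^{r+1}}\le Ce^{n/p}$, we have $v\ge\frac12$ on a ball $B=B(x_0,\ell)$ with
$\ell=e^{-n/p}/C$. If $p$ is large, then $\gamma^n\ell/2>\diam M$ for all $n\ge p$. Lifting
geodesics that start at $\Phi(x_0)$, we see that every point has a $\Phi$-preimage in $B(x_0,\ell/2)$.

Let $\chi\ge0$ be compactly supported in $B$ and equal to 1 on $B(x_0,\ell/2)$, with
$\|\chi\|_{C^{r+1}}\le e^{Cn}$. Then $\LL_\Phi\chi\ge e^{-Cn}$. By the chain rule, the vector
field \eqref{eq:Z} satisfies $\|Z\|_{C^{r+1}}\le e^{Cn}\|h\|_p\le e^{(C-p)n}$.

For large $p$, the functions $v_t=v+t\dv Z$, $0\le t\le1$, are therefore at least $\frac14$ on $B$.
The vector fields $X_t=-Z/v_t$, extended by zero outside $B$, have $C^r$ norm at most
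$e^{(C-p)n}<\epsilon$. As $\partial_tv_t+\dv(v_tX_t)=0$, their time-one map $\psi$
satisfies $\LL_\psi v=v+\dv Z$. Now apply $\LL_\Phi$.
\end{proof}

Only the first of the $n$ maps is changed. Taking $h=-\LL_\Phi v$, we see that a density
which decays fast enough can be annihilated exactly.

\section{Hyperbolic gaps}\label{sec:stable}
Let $\Sigma(\TT)\subset\Exp(M)^\Z$ be the support of the law of the sequence
$(T_{\sigma^i\omega})_{i\in\Z}$, in the product topology.

\begin{lem}\label{lem:support}
Let $k$ be hyperbolic for $\TT$.
\begin{enumerate}[label=(\alph*)]
\item The index $k$ is a gap, $\mu_k>-s\log\gamma$, and the hyperbolic splitting is almost
surely the Oseledets splitting.
\item\label{it:hered} The index $k$ is hyperbolic for every $\Sc$ with $\Sigma(\Sc)\subset\Sigma(\TT)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $k$th singular value of $\LL^{(n)}_0$ is at least its minimal expansion on $E_0$, and the
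next one is at most its norm on $F_0$. So $\mu^s_k\ge\log\lambda>-s\log\gamma$ and
$\mu^s_{k+1}\le\mu^s_k+\log\theta$, and $k$ is a gap. Vectors of $F_i$ grow at a rate less than
$\mu_k$, so $F_i=F_k(\sigma^i\omega)$ by comparing codimensions.

Let $e\in E_k(\omega)$, and write $e=\LL^{(n)}_{-n}e'$ with $e'\in E_k(\sigma^{-n}\omega)$.
Then $e'=\Pi_{\sigma^{-n}\omega}\Pi_{-n}e'$. By recurrence, there are $C'$ and infinitely many $n$
with $|(1-\Pi_{-n})e'|\le C'|\Pi_{-n}e'|$. For these $n$, \ref{H3} gives
$|(1-\Pi_0)e|\le CC'\theta^n|\Pi_0e|$. Hence $E_k(\omega)=E_0$.

For \ref{it:hered}, we first note that the unit vectors of all of the spaces $E_i$ lie in one compact
subset of $H^s_0$. Indeed such a vector is $\LL^{(n)}e'$ with $|e'|\le C\lambda^{-n}$. Taking
$R=\gamma^n$, it is within $AC(\gamma^{-s}/\lambda)^n$ of $\LL^{(n)}P_Re'$, which ranges over a
relatively compact set for each $n$.

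Any sequence in $\Sigma(\TT)$ is a limit of sequences that have hyperbolic splittings with the given constants.
Pass to a subsequence along which, for every $i$, orthonormal bases of the spaces $E_i$
converge in norm and the corresponding coordinate functionals of $\Pi_i$ converge weakly.
The projections then converge strongly to projections of rank $k$, and the Perron-Frobenius
operators converge strongly too. The commutation relation and \ref{H1}--\ref{H3} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:stable}]
Fix $0<\eta<\frac13$. Let $m(\omega)\ge\lambda^n/C$ be the minimal expansion of
$\LL^{(n)}_\omega$ on $E_k(\omega)$, and let $\tilde\LL$ denote the operators of $\Sc$. By
\ref{H3} and Lemma \ref{lem:KL}, if $n$ is large and then $\Sc$ is close to $\TT$, both
$\|\LL^{(n)}_\omega|_{F_k(\omega)}\|$ and $\|\tilde\LL^{(n)}_\omega-\LL^{(n)}_\omega\|$ are at
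most $\eta\,m(\omega)/(3C+3)$.

Consider the cone of vectors $e+u$ with $e\in E_k(\omega)$, $u\in F_k(\omega)$ and $|u|\le|e|$.
For these vectors,
\[
\tilde\LL^{(n)}_\omega(e+u)=\LL^{(n)}_\omega(e+e')+u',\qquad
|e'|\le\eta|e|,\quad|u'|\le\eta\,m(\omega)|e|,
\]
with $e'\in E_k(\omega)$ and $u'\in F_k(\sigma^n\omega)$. So the cone is mapped into the cone
of aperture $2\eta$ at $\sigma^n\omega$. Now follow the images of $E_k(\omega)$ and project them to the spaces $E_k$.
In each block of $n$ steps, lengths are multiplied by at least $(1-\eta)\lambda^n/C$, which
exceeds $\gamma^{-sn}$ if $n$ is large. Volumes are multiplied by at least $(1-\eta)^k$ times the unperturbed
factor. Hence $\mu^s_k(\Sc)>-s\log\gamma$ and
\[
\Lambda_k(\Sc)=\Lambda^s_k(\Sc)\ge\Lambda_k(\TT)+k\log(1-\eta).
\]
With Lemma \ref{lem:usc}, this proves continuity.

The gap persists, since $\mu_k-\mu_{k+1}=2\Lambda_k-\Lambda_{k-1}-\Lambda_{k+1}$ is lower
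semi-continuous at $\TT$. Choose a $k$-plane in the cone that is complementary to the slow space of
$\Sc$. Its images approach the fast spaces of $\Sc$, and lie in the cones of aperture $2\eta$.
By Poincar\'e recurrence, the fast spaces lie in these cones almost everywhere.
\end{proof}

\section{Closing gaps}\label{sec:closing}
\subsection{Steering a fast vector into the slow space}
Let $\UU$ be an open neighbourhood of the identity in $\Diff^\infty(M)$, small enough that $\gamma$
is an expansion constant for the maps $T_\omega\circ\psi$, $\psi\in\UU$. A \emph{control} of length
$m$ at $\omega$ is a sequence $\psi_0,\dots,\psi_{m-1}\in\UU$. We write $\tilde\LL^{(m)}_\omega$ for the
product of the operators of the maps $T_{\sigma^i\omega}\circ\psi_i$.

\begin{prop}\label{prop:steer}
Let $k$ be a gap that is not hyperbolic. For a.e.\ $\omega$, there are a control and a non-zero
$e\in E_k(\omega)$ such that $\tilde\LL^{(m)}_\omega e\in F_k(\sigma^m\omega)$.
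\end{prop}

\begin{proof}
Let $p$ be given by Lemma \ref{lem:control} and put $a=\min(p^{-2},\log\gamma)$. Choose $s$ with
$as\ge8p$ and $-s\log\gamma<\mu_k$, let $A$ be given by Lemma \ref{lem:LY}, and choose $N\ge p$ with $e^{pN}\ge4A^2$. We measure the
frequency of a function by $K(v)=\|v\|_s/\|v\|_0$.

Suppose that the conclusion fails at a point $\omega$ along whose orbit the Oseledets splitting is defined.
Let $\mathcal R_i$ be the set of images of non-zero vectors of $E_k(\omega)$ under controls of length $i$.
Then $\mathcal R_i$ is disjoint from $F_k(\sigma^i\omega)$, and in particular does not contain 0. We show that
\ref{H1}--\ref{H3} hold at $\sigma^i\omega$ for all large $i$, with constants independent of $\omega$.

\smallskip\noindent\emph{Step 1: frequencies become bounded.}
Let $v\in\mathcal R_i$ and $n\ge N$, and suppose $K(v)\le e^{asn}$. Let $v'$ be the unperturbed
image of $v$ after $n$ steps. Lemma \ref{lem:LY} gives $|v'|\le A\|v\|_0$. By interpolation,
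$\|v\|_p\le e^{apn}\|v\|_0\le e^{n/p}\|v\|_0$, so Lemma \ref{lem:control} applies to $v$. As
$v$ cannot be annihilated, we must have $\|v'\|_p>e^{-pn}\|v\|_0$. Since $s\ge2p$,
\[
e^{-2pn}\|v\|_0^2<\|v'\|_p^2\le\|v'\|_0\,|v'|\le A\|v'\|_0\|v\|_0 .
\]
It follows that
\begin{equation}\label{eq:freq}
\|v'\|_0\ge e^{-3pn}\|v\|_0\quad\text{and}\quad K(v')\le A^2e^{2pn}\le\tfrac14e^{asn/2}.
\end{equation}

From here on we use only times that are multiples of $N$. Write $E_j$ and $F_j$ for the
Oseledets spaces at $\sigma^{jN}\omega$, and $\MM_j=\LL^{(N)}_{\sigma^{jN}\omega}$. Put
\[
K_*=e^{asN},\qquad\mathcal C_j=\{v\in\mathcal R_{jN}\colon K(v)\le K_*\}.
\]
The function $K$ is bounded on $E_0\setminus\{0\}$. Apply \eqref{eq:freq} with
$n=2^lN,2^{l-1}N,\dots,N$ for a large $l$, and then repeatedly with $n=N$. This shows that
$E_j\setminus\{0\}\subset\mathcal C_j$ for all $j$ from some $j_0$ on. For these $j$, the two norms on
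$E_j$ differ by a factor of at most $K_*$, so \eqref{eq:freq} gives \ref{H2} with
$\lambda=e^{-3p}>\gamma^{-s}$.

\smallskip\noindent\emph{Step 2: the sets $\mathcal C_j$ are strictly invariant.}
Let $\delta=\min(e^{-pN}/A,\,1/(2K_*))$. We claim that
\begin{equation}\label{eq:kick}
v\in\mathcal C_j,\quad h\in C^\infty_0,\quad|h|\le\delta|\MM_jv|
\quad\Longrightarrow\quad\MM_jv+h\in\mathcal C_{j+1}.
\end{equation}
Indeed $\|h\|_p\le\delta A\|v\|_0\le e^{-pN}\|v\|_0$, so the vector can be reached, by Lemma
\ref{lem:control}. Also $\|h\|_0\le\frac12\|\MM_jv\|_0$, so
$K(\MM_jv+h)\le4K(\MM_jv)\le K_*$ by \eqref{eq:freq}.

Smooth functions are dense in $F_{j+1}$, which is disjoint from $\mathcal C_{j+1}$. So \eqref{eq:kick} gives
\begin{equation}\label{eq:angle}
\dist(x,F_{j+1})\ge\delta|x|\qquad\text{for }x\in\MM_j\mathcal C_j.
\end{equation}
For $j>j_0$, the projection onto $E_j$ along $F_j$ therefore has norm at most $1/\delta$. This is \ref{H1}.

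\smallskip\noindent\emph{Step 3: domination.}
Let $j>j_0$, let $e\in E_j$ be non-zero and let $u\in F_j$ be smooth. Denote their
unperturbed images after $nN$ steps by $e_n$ and $u_n$. As long as $u_n\ne0$, set
\[
\rho_n=|e_n|/|u_n|,\qquad t_n=\delta^2(\rho_1+\dots+\rho_n),\qquad t_0=0.
\]
We show by induction that $e_n+t_nu_n\in\mathcal C_{j+n}$. If this holds for $n-1$, then
\eqref{eq:angle} applies to $x=e_n+t_{n-1}u_n$, as well as to $e_n$. These two vectors are at the same distance
from $F_{j+n}$, so
\[
\delta|e_n|\le|x|\le|e_n|/\delta.
\]
By the first inequality, $h=\delta^2\rho_nu_n$ is allowed in \eqref{eq:kick}, which completes the induction.
By the second, $t_{n-1}|u_n|\le2|e_n|/\delta$, that is, $\rho_n\ge\delta t_{n-1}/2$. Hence
$t_n\ge(1+\delta^3/2)t_{n-1}$, and for $n\ge2$,
\[
\rho_n\ge\tfrac12\delta^3(1+\delta^3/2)^{n-2}\rho_1 .
\]
Since $\rho_1\ge e^{-3pN}\rho_0/(AK_*)$, this proves \ref{H3} for smooth $u$, and so for all $u$.

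\smallskip
By Lemma \ref{lem:induce}, the Oseledets splitting satisfies \ref{H1}--\ref{H3} at $\sigma^i\omega$
for all large $i$, with constants that do not depend on $\omega$. The set of points where it
does so is measurable. It does not have full measure, since $k$ is not hyperbolic. By ergodicity,
almost every orbit leaves it infinitely often. So the conclusion can fail only on a null set.
\end{proof}

\subsection{Lowering the exponents}
\begin{prop}\label{prop:drop}
Let $k$ be a gap of $\TT$ that is not hyperbolic, and let
$b>\Lambda_{k-1}+\frac12(\mu_k+\mu_{k+1})$. Every neighbourhood of $\TT$ contains a cocycle
$\Sc$ with $\Lambda_k(\Sc)<b$ and $\Sigma(\Sc)\supset\Sigma(\TT)$.
\end{prop}

\begin{proof}
Take $\UU$ so small that composing the $T_\omega$ with elements of $\UU$ keeps us in the given
neighbourhood. Put $\mu'=\max(\mu_{k+1},-s\log\gamma)$ and $\Lambda'=\Lambda_{k-1}+\mu'$.
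Choose $s$ so large that $\mu'<\mu_k$, $\frac12(\Lambda_k+\Lambda')<b$ and $-s\log\gamma<b$.

Write $\mathbf L=\wedge^k\LL$ and $\mathbf P_\omega=\wedge^k\Pi_\omega$. The norm of
$\mathbf L^{(n)}_\omega$ grows at rate $\Lambda_k$, and the norm of
$\mathbf L^{(n)}_\omega(1-\mathbf P_\omega)$ grows at rate at most $\Lambda'$. To see the latter, expand
$\wedge^k$ of $\LL^{(n)}\Pi+\LL^{(n)}(1-\Pi)$. A term with $j\ge1$ slow factors grows at
rate at most $\Lambda_{k-j}+j\mu'\le\Lambda'$.

For a control of length $m$, let $\mathbf B=\wedge^k\tilde\LL^{(m)}_\omega$. The controls of Proposition
\ref{prop:steer} satisfy $\mathbf P_{\sigma^m\omega}\mathbf B\mathbf P_\omega=0$, and this remains true
if they are extended by identity maps. Fix a countable dense subset of $\UU$. Let $G_m$ be the set
of $\omega$ for which $\inf\|\mathbf P_{\sigma^m\omega}\mathbf B\mathbf P_\omega\|=0$, where the
infimum is over controls of length $m$ from this subset with $\|\psi_i\|_{C^{s+1}}<m$. This
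set is measurable. The norm depends continuously on the control, since $E_k(\omega)$ consists of smooth
functions. Hence $\PP(G_m)\to1$.

Let $\eta>0$ and fix $m$ with $\PP(G_m)>1-\eta$. For the controls just described,
$\|\mathbf B\|$ is bounded in terms of $m$. Given $n$, choose one of them measurably on $G_m$ with
$\|\mathbf P_{\sigma^m\omega}\mathbf B\mathbf P_\omega\|\le e^{-n(\Lambda_k-\Lambda')}$, and write
\[
\mathbf B=\mathbf P_{\sigma^m\omega}\mathbf B\mathbf P_\omega
+(1-\mathbf P_{\sigma^m\omega})\mathbf B\mathbf P_\omega+\mathbf B(1-\mathbf P_\omega).
\]
The growth estimates above hold in probability, and $\sigma$ preserves $\PP$. So if $n$ is large,
there is a set $G$ with $\PP(G)>1-2\eta$, on which only finitely many controls are used and
\begin{equation}\label{eq:column}
\big\|\mathbf L^{(n)}_{\sigma^m\omega}\,\mathbf B\,\mathbf L^{(n)}_{\sigma^{-n}\omega}\big\|
\le e^{n(\Lambda_k+\Lambda'+\eta)}.
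\end{equation}

Take a Rokhlin tower of height $N=2n+m$ and measure greater than $1-\eta$, with base $B_0$.
For some $0\le j<N$, the set $B_1=\sigma^jB_0\cap\sigma^{-n}G$ has $N\PP(B_1)>1-3\eta$. It is again the
base of a tower of height $N$. Define $\Sc'$ by applying the chosen controls on levels
$n,\dots,n+m-1$ of this tower, leaving $\TT$ unchanged elsewhere. An orbit passes alternately through the tower,
where \eqref{eq:column} applies, and through unperturbed stretches, each of which contributes a factor of at most $A^k$. By
the ergodic theorem,
\[
\Lambda^s_k(\Sc')\le\PP(B_1)\big(n(\Lambda_k+\Lambda'+\eta)+k\log A\big).
\]
For small $\eta$ and large $n$ this is less than $b$. By \eqref{eq:trunc}, $\Lambda_k(\Sc')<b$.

It remains to restore the support. Take a countable basis of open cylinder sets, and list those
that meet $\Sigma(\TT)$ as $U_1,U_2,\dots$, with $U_l$ depending on the coordinates $|i|\le n_l$. Given
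$\delta>0$, choose sets $Y_l\subset\Omega$ with $0<\PP(Y_l)<\delta2^{-l}/(2n_l+1)$ on which
$(T_{\sigma^i\omega})_i\in U_l$. Let $\Sc$ agree with $\TT$ on
$\bigcup_l\bigcup_{|i|\le n_l}\sigma^iY_l$, and with $\Sc'$ elsewhere. Every $U_l$ has positive
probability for $\Sc$, so $\Sigma(\Sc)\supset\Sigma(\TT)$. As $\delta\to0$, $\Sc$ converges to $\Sc'$ in
probability, with values in a fixed compact set. By Lemma \ref{lem:usc}, $\Lambda_k(\Sc)<b$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:close} and \ref{it:formula}]
Let
\[
\mathcal N=\{\Sc\in\Coc\colon\Sigma(\Sc)\supset\Sigma(\TT)\}.
\]
Uniformly close cocycles have supports that are close in the Hausdorff metric. So $\mathcal N$ is closed,
and is a Baire space containing $\TT$. The functions $\Lambda_k|_{\mathcal N}$ are upper
semi-continuous, so their common points of continuity are dense in $\mathcal N$.

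Let $\Sc$ be such a point and let $k$ be a gap of $\Sc$. If $k$ were not hyperbolic for
$\Sc$, Proposition \ref{prop:drop} would give elements of $\mathcal N$, arbitrarily close to $\Sc$, at which $\Lambda_k$ is
smaller by a fixed amount. So $k$ is hyperbolic for $\Sc$. By Lemma
\ref{lem:support}\ref{it:hered}, it is hyperbolic for $\TT$. This proves \ref{it:close}.

The sequence $k\mapsto\Lambda_k(\Sc)$ is concave for every $\Sc$, and is affine on $[i,j]$ for the cocycles of
\ref{it:close}. Since $\Lambda_i$ and $\Lambda_j$ are continuous at $\TT$, the formula in \ref{it:formula} follows.
If no index from $k$ on is hyperbolic for $\TT$, the cocycles of \ref{it:close} have
$\mu_k=\mu_{k+1}=\cdots$. As the exponents tend to $-\infty$, this common value is $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
If some gap is not hyperbolic, Theorem \ref{thm:main}\ref{it:close} shows that the two adjacent exponents cannot both be
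continuous. Suppose every gap is hyperbolic. If $\mu_k$ is finite, part \ref{it:formula} gives
$\liminf\Lambda_k(\Sc)=\Lambda_k(\TT)$, so $\Lambda_k$ is continuous by Lemma \ref{lem:usc}.
Thus every finite exponent is continuous. If $\mu_k$ is the first infinite exponent, then
$\Lambda_k(\Sc)\to-\infty$ while $\Lambda_{k-1}(\Sc)$ converges, so $\mu_l(\Sc)\to-\infty$ for $l\ge k$.
The statement about collapse follows from parts \ref{it:stable} and \ref{it:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Embed $M$ in a Euclidean space, and let $\pi$ be the projection of a tubular neighbourhood onto
$M$. Let $\TT$ be continuous and $\Sc$ a nearby measurable cocycle. The differences
$\zeta_\omega=S_\omega-T_\omega$ lie in a compact subset of a Fr\'echet space of smooth functions. Its closed convex
hull is compact, and is as small in each $C^r$ norm as the set itself. By Lusin's theorem and
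Dugundji's extension theorem, there are continuous maps $\omega\mapsto\zeta^j_\omega$ into this hull
that agree with $\zeta$ outside sets of measure $1/j$. The continuous cocycles
$S^j_\omega=\pi\circ(T_\omega+\zeta^j_\omega)$ are close to $\TT$, and
$\limsup\Lambda_k(\Sc^j)\le\Lambda_k(\Sc)$ by Lemma \ref{lem:usc}. This proves the first assertion.

In either space, the common points of continuity of the upper semi-continuous functions
$\Lambda_k$ form a residual set. At such a point every gap is hyperbolic, by Proposition
\ref{prop:drop} and the first assertion.
\end{proof}

\section{Density of hyperbolic gaps}\label{sec:dense}
We now construct a perturbation that reads the value of a density at finitely many points, and returns
these values as a smooth function a long time later. In the meantime the information
is carried on very small sets, where it does not affect later readings.

We will use the following characterization of exponential dichotomies
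\cite[Theorem 7.6.5]{Henry}. Let $(L_j)_{j\in\Z}$ be a bounded sequence of operators on a Banach space.
Suppose that $v_{j+1}=L_jv_j+z_{j+1}$ has a unique bounded solution for every bounded
$(z_j)$. Then there are uniformly bounded projections $\Pi_j$ with $L_j\Pi_j=\Pi_{j+1}L_j$, such that the $L_j$
contract the kernels exponentially, and map the ranges isomorphically with exponentially contracting inverses.
The constants depend only on $\sup\|L_j\|$ and on the norm of the solution operator.

\subsection{The perturbation}
Fix $\TT$, with values in a compact set $\KK$, and fix $r\ge1$. By the chain rule there is
$\beta>1$ with the following property. If $Y$ is an inverse branch of a composition of at most $2m$ maps of
$\KK$, with Jacobian $J$, and $Z$ is a vector field compactly supported in its domain, then
\begin{equation}\label{eq:beta}
1/J\le e^{(\beta-1)m},\qquad\|Y_*(Z/J)\|_{C^r}\le e^{(\beta-1)m}\|Z\|_{C^r}.
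\end{equation}
Fix $s$ with $(s-d)\log\gamma>2\beta$. We shall choose three more parameters, each large compared to
the previous ones: an inducing time $n$, a gain $G$ and a delay $g$. Put
\[
\rho=e^{-\beta n},\qquad\ell=\gamma^{-n/2},\qquad t=G\rho^g.
\]

By cutting the columns of a Kakutani skyscraper, we obtain a subset of $\Omega$ with return times between
$n$ and $2n$. Along an orbit, let $\Phi_j$ be the composition of the maps between the $j$th visit to this set
and the next, and let $\MM_j=\LL_{\Phi_j}$. The choices below are made measurably, by the same rule at
each visit, and all bounds are uniform in $j$ and in the orbit.

Let $x_0,\dots,x_q$ be a maximal $3\ell$-separated subset of $M$, so that $q\to\infty$ as $n\to\infty$.
Let $W=B(x_0,\ell)$. For large $n$, every point has a $\Phi_j$-preimage in every ball of
radius $\ell/4$, and there are inverse branches $y_{a,j}\colon W\to B(x_a,\ell/2)$ of $\Phi_j$ for $0\le a\le q$. For
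$1\le a\le q$ define
\[
Y_{a,j}=y_{a,j}\circ y_{0,j+1}\circ\dots\circ y_{0,j+g-2},\qquad p_{a,j}=Y_{a,j}(x_0),
\]
and let $J_{a,j}$ be the Jacobian of $Y_{a,j}$. The set $Y_{a,j}(W)$ is disjoint from $W$, while its
next $g-1$ images are contained in $W$.

Let $N_j$ be the subspace of $H^s_0$ of functions vanishing at $p_{1,j},\dots,p_{q,j}$. It has
codimension $q$. These points are $C\ell$-dense, so on $N_j$ we have
\[
\|v\|_{C^0}\le C\ell\|v\|_{C^1}\le C\ell\,\|v\|_{C^0}^{1-1/m}\|v\|_{C^m}^{1/m}.
\]
Taking $m=s-d$ gives $\|v\|_0\le C\ell^{s-d}|v|$, with $C$ independent of $n$. By Lemma \ref{lem:LY} and the choice
of $s$, we may now fix $n$ so large that
\begin{equation}\label{eq:kernel}
\|\MM_j|_{N_j}\|\le\rho/10 .
\end{equation}
From here on, constants may depend on $n$, but not on $G$ or $g$.

Let $V_j$ be the image of $N_j^\perp$ under a spectral projection $P_{R_0}$. The points $p_{a,j}$ range over fixed disjoint
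closed balls, and $N_j^\perp$ depends continuously on them. So we may fix $R_0$ such that $H^s_0=V_j\oplus N_j$
and the projection onto $N_j$ has norm at most 2. Let $h_{1,j},\dots,h_{q,j}$ be the basis of
$V_j$ with $h_{a,j}(p_{b,j})=\delta_{ab}$. By compactness, these functions are bounded in every $C^m$ norm. The operator
\[
B_jv=\sum_{a=1}^qv(p_{a,j})\,h_{a,j+g}
\]
vanishes on $N_j$, and maps $V_j$ onto $V_{j+g}$ with uniformly bounded inverse.

Formula \eqref{eq:Z}, with a fixed bump function in $W$ equal to 1 on $B(x_0,\ell/2)$, gives vector fields $Z_{a,j}$ with
\[
\MM_{j+g-1}\dv Z_{a,j}=h_{a,j+g}.
\]
They are compactly supported in $W$ and bounded in every $C^m$ norm. Let $\phi_{a,j}$ be the time-one map of
$-tZ_{a,j}/J_{a,j}$. Let $\psi_j$ equal $Y_{a,j}\circ\phi_{a,j}\circ Y_{a,j}^{-1}$ on each $Y_{a,j}(W)$, and the
identity elsewhere. Define $\Sc$ by replacing the map $T$ at the $j$th visit with $T\circ\psi_j$.

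By \eqref{eq:beta}, $\psi_j$ is the time-one map of a vector field of $C^r$ norm $O(Ge^{-ng})$. For fixed $g$,
the $\psi_j$ are bounded in every $C^m$ norm. So for large $g$, $\Sc$ is a cocycle, and it tends to $\TT$ in $C^r$ as $g\to\infty$.

\begin{lem}\label{lem:delay}
As $g\to\infty$, $\ \MM^{(g)}_j(\LL_{\psi_j}-1)=tB_j+o(t)$ in norm on $H^s_0$.
\end{lem}

\begin{proof}
Dropping the index $j$ on the right, we have
\[
\MM^{(g-1)}_j(\LL_{\psi_j}-1)v=\sum_a(\LL_{\phi_a}-1)(J_a\cdot v\circ Y_a).
\]
Let $|v|=1$ and $R=\gamma^{n(g-1)}$, and write $v=v'+v''$ with $v'=P_Rv$. By Lemma
\ref{lem:LY}\ref{it:dist}, the derivatives of $Y_a$ are $O(1/R)$ and those of $\log J_a$ are
bounded. Hence the vector field $tZ_a/J_a$ is $O(\tau)$ in every $C^m$ norm, where $\tau=t/\min J_a\le Ge^{-ng}$.

By \eqref{eq:branch}, $J_a\cdot v''\circ Y_a$ has norm $O(R^{-s})$ in $H^s(W)$. So $v''$
contributes $O(R^{-s})$, which is $o(t)$ because $s\log\gamma>\beta$.

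We have $\|v'\|_{C^i}\le C(1+R^{i+d-s})$ and $\|v''\|_{C^0}\le CR^{d-s}$. Therefore
$v'\circ Y_a-v(p_a)$ is $O(1/R)$ in $C^{s+2}(W)$. Taylor's formula for the flow now gives, in $H^s$,
\begin{align*}
(\LL_{\phi_a}-1)(J_a\cdot v'\circ Y_a)&=t\dv(Z_a\cdot v'\circ Y_a)+O(\tau^2\max J_a)\\
&=t\,v(p_a)\dv Z_a+O(t/R+t\tau).
\end{align*}
Summing over $a$ and applying $\MM_{j+g-1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
On $\ell^\infty(\Z,H^s_0)$, define
\[
(\mathbf Mv)_{j+1}=\rho^{-1}\MM_jv_j,\qquad(\mathbf Kv)_j=(\LL_{\psi_j}-1)v_j,\qquad(\mathbf Bv)_{j+g}=B_jv_j .
\]
The operator corresponding to $\mathbf M$ for the perturbed cocycle is
$\tilde{\mathbf M}=\mathbf M(1+\mathbf K)$. For $1\le i\le g-1$, the entries of $\mathbf M^i\mathbf Kv$ are supported in $W$,
where the $\psi_j$ are the identity. So $\mathbf N=\sum_{i=1}^{g-1}\mathbf M^i\mathbf K$ satisfies
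$\mathbf K\mathbf N=0$ and $\mathbf N^2=0$. Hence $1+\mathbf N$ has inverse $1-\mathbf N$, and
\[
(1-\tilde{\mathbf M})(1+\mathbf N)=1-\mathbf M-\mathbf M^g\mathbf K=:\mathbf D .
\]
By Lemma \ref{lem:delay}, $\mathbf D=1-\mathbf M-G\mathbf B+o(1)$ as $g\to\infty$. With respect to the splittings
$V_j\oplus N_j$, it has the block form
\[
\mathbf D=\begin{pmatrix}-G\mathbf B+O(1)&O(1)\\O(1)&1-\mathbf E\end{pmatrix},
\]
where $\|\mathbf E\|\le\frac12$ for large $g$, by \eqref{eq:kernel}. The Schur complement of the lower right block is
$-G\mathbf B+O(1)$. So if $G$ is large, and then $g$ is large, $\mathbf D$ is invertible, and the
$V$-component of $\mathbf D^{-1}$ has norm $O(1/G)<1$.

Thus $1-\tilde{\mathbf M}$ is invertible, with a bound independent of the orbit. The operators
$\rho^{-1}\MM_j\LL_{\psi_j}$ therefore have an exponential dichotomy with uniform constants. Its projections have finite
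rank, since the index of compactness of $\Sc$ is at most $-s\log\gamma<-\beta$. This rank is the number of
exponents of the induced cocycle above $\log\rho$, so it is almost surely constant. By Lemma
\ref{lem:induce}, we obtain a hyperbolic splitting for $\Sc$, with $\lambda=e^{-\beta}>\gamma^{-s}$.

We claim that its index is at least $q$. Suppose a non-zero $v_0\in V_0$ lies in the slow space. Its rescaled
forward orbit, extended by zero to negative times, is a bounded sequence $v$ with
$(1-\tilde{\mathbf M})v=z$, where $z_0=v_0$ and $z_j=0$ otherwise. Then $u=(1-\mathbf N)v$ satisfies
$\mathbf Du=z$. Also $u_0=v_0$, since $\mathbf N$ involves only earlier times. This contradicts the bound on the
$V$-component of $\mathbf D^{-1}$. So the slow space meets the $q$-dimensional space $V_0$ trivially, which proves the claim.

As $r$ is arbitrary and $q$ is as large as we wish, the first assertion follows. By Theorem
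\ref{thm:main}\ref{it:stable}, $\mu_k$ is finite near any cocycle with a hyperbolic index of at least $k$. The last
assertion follows on intersecting these open dense sets with the residual set of Theorem \ref{thm:generic}.
\end{proof}

\subsection{Examples}\label{sec:examples}
The exponents of a constant cocycle $T$ are the logarithms of the moduli of the non-trivial Ruelle resonances
of $T$. By Lemma \ref{lem:support}, if the constant sequence $T$ belongs to $\Sigma(\TT)$, then every
hyperbolic index of $\TT$ is a gap for $T$.
\begin{enumerate}
\item (Collapse) A linear expanding map of a flat torus has no non-trivial resonances, as one sees
from Fourier series. So if $\TT$ applies such a map arbitrarily many times in succession with positive probability,
then it has no hyperbolic index, whatever the other maps may be. By Corollary \ref{cor:crit}, it is a $C^\infty$ limit of cocycles
for which every smooth function of mean zero decays faster than exponentially.
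\item (Blaschke products) For the cocycles of \cite{GTQ} with finite exponents, the action on each
fast space is triangular. The diagonal entries are powers of the derivative at the random fixed point and of its
conjugate. If this derivative is not bounded away from zero, then \ref{H2} fails at every gap. The condition for
collapse in \cite{GTQ} is thus an instance of the one in Corollary \ref{cor:crit}.
\item (Persistent multiplicity) Suppose $\sigma$ is a homeomorphism with a fixed point $\omega_0$, and that the leading
non-trivial resonances of $T_{\omega_0}$ are a simple non-real conjugate pair. A Blaschke product with a non-real
multiplier has this property \cite{BJS}, and it is an open condition by \cite{KL}. The index 1 is then non-hyperbolic on an
open subset of $\Cocc$. By Theorem \ref{thm:generic}, a generic cocycle in this set has $\mu_1=\mu_2$, even though
$\omega_0$ has measure zero.
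\end{enumerate}

\end{document}
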